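\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{openprob}[theorem]{Open Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}

\title{On the Hopf lifts of maps with finite Faddeev energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Auckly and Kapitanski asked whether every map of finite Faddeev energy from a cube to $S^2$ has a Hopf lift of finite Skyrme energy. We show that the answer is negative, and that a generic map has no such lift on any open set. We then find the exact size of the failure: there is always a lift whose $2\times2$ minors belong to $L^2\log^{-2}L$, and this class is optimal. We also determine which Orlicz conditions on the curvature guarantee a lift of finite energy. The positive results come from a gauge built on the integrality of the fibers of the map. We end with some open questions.
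\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The Skyrme and Faddeev models describe topological solitons in three dimensions by maps with values in $S^3$ and in $S^2$ respectively. In both models the energy is the Dirichlet integral plus the squared $L^2$-norm of the $2\times 2$ minors of the differential. Maps of finite energy can be discontinuous, so their degree and their Hopf invariant have to be defined by analytic means; see \cite{Es}, \cite{EM}, \cite{AK1} for the first model and \cite{FN}, \cite{LY}, \cite{AK2}, \cite{AK3} for the second. The Hopf fibration relates the two targets, and lifting a map from $S^2$ to $S^3$ turns its Hopf invariant into a degree. Lifts in Sobolev spaces were studied in \cite{HR} and \cite{BC}. Here we study what happens to the minors under lifting.

\subsection{The lifting problem}
Let $Q=(0,1)^3$. For a map $u$ defined on an open set $D\subset\R^3$ we write
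$$
|du\wedge du|^2=\sum_{j<k}|\partial_ju\wedge\partial_ku|^2,\qquad E(u;D)=\int_D|du|^2+|du\wedge du|^2,
$$
and $E(u)=E(u;Q)$. This is the Skyrme energy if the target is $S^3$ and the Faddeev energy if the target is $S^2$. We identify $S^3$ with the unit quaternions and $S^2$ with the unit imaginary quaternions. The Hopf fibration is then $h(q)=q^{-1}\mathbf iq$. If $\omega$ is the area form of $S^2$, we call $F=F_\varphi=\varphi^*\omega$ the curvature of an $S^2$-valued map $\varphi$. It satisfies $|F|=|d\varphi\wedge d\varphi|$.

\begin{definition}
We denote by $\cE$ the set of $\varphi\in W^{1,2}(Q,S^2)$ with $E(\varphi)<\infty$, with the complete metric $\|\varphi-\psi\|_{W^{1,2}}+\|F_\varphi-F_\psi\|_{L^2}$. A \textbf{lift} of $\varphi$ over an open set $D$ is a map $U\in W^{1,2}(D,S^3)$ such that $h\circ U=\varphi$. When $D$ is not mentioned, it is $Q$.
\end{definition}

If $E(U)<\infty$ then $h\circ U\in\cE$. Auckly and Kapitanski noticed that a particular lift of a map of $\cE$ can have infinite energy, and they asked whether a better lift can always be chosen.

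\begin{question}[{\cite{AK3}, following Example 8}]\label{q:AK}
Does every $\varphi\in\cE$ have a lift $U$ with $E(U)<\infty$?
\end{question}

To our knowledge this question has remained open. It amounts to a choice of gauge. As we recall in Lemma \ref{l:lift}, lifts correspond to $1$-forms $A\in L^2$ with $dA=F$, which we call potentials, and
\begin{equation}\label{e:norms}
4|dU|^2=|d\varphi|^2+|A|^2,\qquad 16|dU\wedge dU|^2=|F|^2+|A\wedge d\varphi|^2 .
\end{equation}
One therefore needs a potential with $A\wedge d\varphi\in L^2$. The Coulomb potential belongs to $W^{1,2}\subset L^6$, and this gives only $dU\wedge dU\in L^{3/2}$.

\begin{rmk}[continuous maps]
The answer is positive if $\varphi$ is continuous on $\overline Q$. Take a smooth map $\psi:\overline Q\to S^2$ with $|\psi-\varphi|<1$, and a smooth lift $V$ of $\psi$. Then $U=V(1-\psi\varphi)/|1-\psi\varphi|$ is a lift of $\varphi$. It is a smooth function of $(x,\varphi(x))$, so $|dU\wedge dU|\le C_\varphi(1+|d\varphi|+|F|)$.
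\end{rmk}

\subsection{The negative answer and two optimal substitutes}
Our first result answers Question \ref{q:AK}.

\begin{theorem}\label{t:no}
There are maps in $\cE$, smooth outside one point and of arbitrarily small energy, which have no lift of finite energy. Moreover, the maps of $\cE$ which have no lift of finite energy over any nonempty open subset of $Q$ form a dense $G_\delta$ set.
\end{theorem}

The loss of integrability is nevertheless only logarithmic. We use the notation
$$
\Phi(t)=\frac{t^2}{\log^2(e+t)},\qquad t\ge0 .
$$

\begin{theorem}\label{t:log}
\begin{enumerate}
\item Every $\varphi\in\cE$ has a lift $U$ such that
$$
\int_Q|dU|^2\le CE(\varphi),\qquad \int_Q\Phi(|dU\wedge dU|)\le C(1+E(\varphi))^3 .
$$
In particular $dU\wedge dU\in L^q$ for every $q<2$.
\item Let $\Psi\geq0$ be a Borel function with $\Psi(t)/\Phi(t)\to\infty$ as $t\to\infty$. Then there is $\varphi\in\cE$ all of whose lifts satisfy $\int_Q\Psi(|dU\wedge dU|)=\infty$.
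\end{enumerate}
\end{theorem}

Here and below $c$ and $C$ are positive absolute constants, unless we say otherwise. One can also keep the conclusion of Question \ref{q:AK} and strengthen its hypothesis. We call \emph{weight} a continuous nondecreasing function $b:[0,\infty)\to[1,\infty)$, and we consider the condition
\begin{equation}\label{e:dini}
\int_1^\infty\frac{dt}{t\,b(t)}<\infty .
\end{equation}

\begin{theorem}\label{t:dini}
Let $b$ be a weight. Every $\varphi\in\cE$ with $\int_Q|F|^2b(|F|)<\infty$ has a lift of finite energy if and only if $b$ satisfies \eqref{e:dini}.
\end{theorem}

For example, $F\in L^2\log^\alpha L$ is a sufficient condition exactly when $\alpha>1$. No additional integrability of $d\varphi$ is required.

\subsection{Integral fibers and a gauge theorem}
A potential of the form $\varphi^*a$, with $a$ a bounded $1$-form on $S^2$, is harmless in \eqref{e:norms}, because $|\varphi^*a\wedge d\varphi|\le \|a\|_\infty|F|$. We are thus free to replace $\omega$ by any bounded $2$-form $\rho\,\omega$ with the same integral. A good choice of $\rho$ has a strong effect.

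\begin{theorem}\label{t:gauge}
Every $\varphi\in\cE$ has a potential $A=\varphi^*a+A'$, where $a$ is a continuous $1$-form on $S^2$ with $|a|\le C$, $\|A'\|_{L^2}\le C\|F\|_{L^2}$, and
\begin{equation}\label{e:exp}
\int_Q\exp(|A'|/\kappa)\le C,\qquad \kappa=C\bigl(1+\|F\|_{L^2}^2\bigr).
\end{equation}
If $\int_Q|F|^2b(|F|)<\infty$ for a weight satisfying \eqref{e:dini}, then $\varphi$ has a potential $\varphi^*a+A'$ with both $a$ and $A'$ bounded.
\end{theorem}

For a general closed form $F$, the Sobolev embedding gives an exponentially integrable potential at the exponent $3$. For pullbacks, and up to the term $\varphi^*a$, the critical exponent is lowered to $2$. The positive halves of the previous theorems follow quickly.

\begin{proof}[Proof of Theorem \ref{t:log} (1) and of the ``if'' part of Theorem \ref{t:dini}]
Let $U$ be a lift corresponding to the potential of Theorem \ref{t:gauge}. By \eqref{e:norms} we have $\int|dU|^2\le CE(\varphi)$ and
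$$
|dU\wedge dU|\le C|F|+|A'|\,|d\varphi| .
$$
If $A'$ is bounded, this gives $E(U)<\infty$. In the general case we use the inequality
$$
\Phi(st)\le C(t^2+e^s),\qquad s,t\ge0 .
$$
It is clear if $s\le1$. If $s\ge1$ and $t\ge e^{s/4}$, then $\log(e+st)\ge s/4$ and $\Phi(st)\le16t^2$. If $t\le e^{s/4}$, then $\Phi(st)\le s^2e^{s/2}$. We apply the inequality with $s=|A'|/\kappa$ and $t=|d\varphi|$. The function $\Phi$ is increasing, $\Phi(t)\le t^2$, and $\Phi(\lambda t)\le\lambda^2\Phi(t)$ for $\lambda\geq1$. Hence
$$
\int_Q\Phi(|dU\wedge dU|)\le C\int_Q|F|^2+C(1+\kappa)^2\int_Q\bigl(|d\varphi|^2+e^{|A'|/\kappa}\bigr)\le C(1+E(\varphi))^3 .
$$
\end{proof}

We briefly describe the proof of Theorem \ref{t:gauge}. By the coarea formula, $F$ is the superposition of the fibers $\varphi^{-1}(y)$, viewed as integral currents. This point of view comes from Almgren, Browder and Lieb \cite{ABL}; see \cite{ABO} for Sobolev maps. We keep only the fibers along which the integral of $|F|$ is not too large. Selecting target points by averaging is familiar from \cite{HL}, and measuring field lines with a weight given by the field recalls the length--area arguments of \cite{FH}. The remaining fibers have little length in the regions where $|F|$ is large. The key point is that a slice of an integral current is either zero or of mass at least one. A fiber with little length in a ball must therefore close up there, and it acts on test fields quadratically in its length.

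The counterexamples are made of thin solid tori. The map covers $S^2$ on a shell around the core, which forces every potential to have circulation $4\pi$ along the core. This costs little energy, since a curve has zero capacity. Inside the core the map has rank one, and its gradient is orthogonal to that circulation.

\subsection{Outline of the paper}
Section \ref{s:lifts} recalls the correspondence between lifts and potentials. In Section \ref{s:gauge} we study the fibers and prove Theorem \ref{t:gauge}. Section \ref{s:tubes} contains the construction of the tori and the proofs of all the negative statements above. In Section \ref{s:other} we extend the counterexample to other fibrations, and in Section \ref{s:questions} we list some open questions.

\section{Lifts and potentials}\label{s:lifts}
We identify $1$-forms and $2$-forms with vector fields in the usual way, so that $d$ becomes the curl and the divergence respectively. If $u$ is a $W^{1,2}$-map into a sphere and $\alpha$ is a smooth $1$-form on that sphere, then
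\begin{equation}\label{e:pull}
d(u^*\alpha)=u^*d\alpha
\end{equation}
in the sense of distributions. This is seen by extending $\alpha$ to a compactly supported form on the ambient space and mollifying $u$.

The next lemma is standard. It relies on the following result of \cite{AK1}: if $\Theta$ is a $1$-form of class $L^2$ on $Q$, with values in the imaginary quaternions, and $\partial_j\Theta_k-\partial_k\Theta_j+[\Theta_j,\Theta_k]=0$ in the sense of distributions, then $\Theta=V^{-1}dV$ for some $V\in W^{1,2}(Q,S^3)$.

\begin{lemma}\label{l:lift}
If $U$ is a lift of $\varphi$ over an open set, then $A=2\langle U^{-1}dU,\varphi\rangle$ satisfies $dA=F$ and \eqref{e:norms} there. Conversely, every $A\in L^2(Q)$ with $dA=F$ is obtained in this way from a lift over $Q$.
\end{lemma}
\begin{proof}
For a $1$-form $A\in L^2$ set
\begin{equation}\label{e:theta}
\Theta=\tfrac12\,(A\,\varphi-\varphi\times d\varphi).
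\end{equation}
Since $\partial_j\varphi\times\partial_k\varphi=F_{jk}\varphi$, we have
\begin{equation}\label{e:cross}
4\,\Theta_j\times\Theta_k=A_j\partial_k\varphi-A_k\partial_j\varphi+F_{jk}\varphi .
\end{equation}
If $dA\in L^1$, mollification justifies the product rule for $A\varphi$ and $\varphi\times d\varphi$. Using $[v,w]=2v\times w$ we then get
\begin{equation}\label{e:flat}
\partial_j\Theta_k-\partial_k\Theta_j+[\Theta_j,\Theta_k]=\tfrac12\,(dA-F)_{jk}\,\varphi .
\end{equation}

Let $U$ be a lift and $\Theta=U^{-1}dU$. Differentiating $\varphi=U^{-1}\mathbf iU$ gives $d\varphi=2\varphi\times\Theta$, so \eqref{e:theta} holds with $A=2\langle\Theta,\varphi\rangle$. Then \eqref{e:norms} follows from \eqref{e:theta} and \eqref{e:cross}. We have $A=U^*\alpha$ for the smooth form $\alpha=2\langle q^{-1}dq,h(q)\rangle$. For smooth $U$ the left side of \eqref{e:flat} vanishes, hence $d\alpha=h^*\omega$. So $dA=F$ for every lift, by \eqref{e:pull}.

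Conversely, let $dA=F$ on $Q$ and define $\Theta$ by \eqref{e:theta}. By \eqref{e:flat} we can write $\Theta=V^{-1}dV$. Then $d(V\varphi V^{-1})=V(d\varphi+[\Theta,\varphi])V^{-1}=0$. Thus $V\varphi V^{-1}=h(q)$ for a constant $q\in S^3$, and $U=qV$ is the required lift.
\end{proof}

\section{The fibers and the choice of the gauge}\label{s:gauge}
In this section $\varphi\in\cE$ is fixed. We extend it by even reflections to the torus $\T=(\R/2\Z)^3$, and we fix Borel representatives of $\varphi$ and $d\varphi$.

\subsection{The fibers are integral cycles}
It is known that $F$ is closed \cite{AK3}. This is also an instance of the fact that $L^2$-fields with integer fluxes carry no charges (see \cite{PR}). We include the short proof.

\begin{lemma}\label{l:closed}
We have $\operatorname{div}F=0$ on $\T$.
\end{lemma}
\begin{proof}
Fix $r<1$. For almost every $x$ the restriction of $\varphi$ to $\partial B_r(x)$ is of class $W^{1,2}$, and $n(x)=\frac1{4\pi}\int_{\partial B_r(x)}F\cdot\nu$ is its degree. This is an integer \cite{SU}, \cite{BN}. Hence
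$$
\int_\T|n|\le\int_\T n^2\le Cr^2\int_\T\int_{\partial B_r(x)}|F|^2\,d\cH^2dx\le Cr^4\|F\|_{L^2}^2 .
$$
On the other hand $4\pi n=(\operatorname{div}F)*\chi_{B_r}$. We divide by $|B_r|$ and let $r\to0$.
\end{proof}

By the Lusin property of Sobolev maps, almost all of $\{F\ne0\}$ is a countable disjoint union $Z$ of Borel sets, on each of which $\varphi$ and $d\varphi$ agree with a $C^1$-map and its differential. For $y\in S^2$ the \emph{fiber} $\Gamma_y=Z\cap\varphi^{-1}(y)$ is countably $1$-rectifiable, and it is oriented by $F/|F|$. The coarea formula \cite[3.2.22]{Fe} gives
\begin{equation}\label{e:coarea}
\int_{S^2}\int_{\Gamma_y}g\,d\cH^1dy=\int_\T g\,|F|
\end{equation}
for all Borel functions $g\ge0$. In particular, for almost every $y$,
$$
T_y(X)=\int_{\Gamma_y}X\cdot\frac F{|F|}\,d\cH^1
$$
defines an integer rectifiable $1$-current of finite mass. For a bounded Borel function $\rho$ on $S^2$ we have
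\begin{equation}\label{e:super}
\int_{S^2}\rho(y)\,T_y(X)\,dy=\int_\T\rho(\varphi)\,F\cdot X .
\end{equation}

\begin{lemma}\label{l:fibers}
\begin{enumerate}
\item For almost every $y$ we have $\partial T_y=0$.
\item If $\rho:S^2\to[0,2]$ is a Borel function of average $1$, there is a continuous $1$-form $a$ on $S^2$ with $|a|\le C$ and $F=\rho(\varphi)F+d(\varphi^*a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $\rho$ is smooth, then $\rho\,\omega$ is a constant multiple of $\omega$ plus an exact form. So $\rho(\varphi)F$ is divergence free, by Lemma \ref{l:closed} and \eqref{e:pull}. Given $f\in C^\infty(\T)$, it follows from \eqref{e:super} that $T_y(\nabla f)=0$ for almost every $y$. It suffices to use a countable $C^1$-dense set of functions $f$.

(2) Choose smooth functions $\rho_j:S^2\to[0,2]$ of average $1$ which converge to $\rho$ almost everywhere. Let $a_j$ be the coclosed $1$-form with $da_j=(1-\rho_j)\omega$. By the elliptic estimate in $W^{1,4}$, the forms $a_j$ converge uniformly to a form $a$ with $|a|\le C$. By \eqref{e:coarea} and dominated convergence,
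$$
\int_\T|\rho_j(\varphi)-\rho(\varphi)|\,|F|=\int_{S^2}|\rho_j-\rho|\,\cH^1(\Gamma_y)\,dy\to0 .
$$
We can therefore pass to the limit in $d(\varphi^*a_j)=(1-\rho_j(\varphi))F$.
\end{proof}

\subsection{A quadratic estimate for integral cycles}
The following estimate is false for cycles with real multiplicities, as one sees by multiplying $T$ by a small constant.

\begin{lemma}\label{l:quad}
Let $T$ be an integer rectifiable $1$-current of finite mass on $\T$ with $\partial T=0$. Let $r\le1/4$, and let $X$ be a smooth field supported in $B_r(x)$ with $|\nabla X|\le1$. If $\ell$ is the mass of $T$ in $B_{2r}(x)$, then
$$
|T(X)|\le C\ell\min\{\ell,r\}.
$$
\end{lemma}
\begin{proof}
Since $|X|\le r$, we have $|T(X)|\le r\ell$. So we may assume $\ell<r$. Let $T^s$ be the restriction of $T$ to $B_s(x)$. By the slicing theory \cite[4.2.1, 4.3.6]{Fe}, for almost every $s\in(r,2r)$ the slice $\partial T^s$ is a finite sum of Dirac masses with integer coefficients, and
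$$
\int_r^{2r}\mathbb M(\partial T^s)\,ds\le\ell<r .
$$
Thus $\partial T^s=0$ for some $s\in(r,2r)$. We regard $T^s$ as a compactly supported integral cycle in $\R^3$. The isoperimetric inequality \cite[4.2.10]{Fe} gives a $2$-current $S$ with $\partial S=T^s$ and $\mathbb M(S)\le C\ell^2$. Therefore $|T(X)|=|S(dX)|\le C\ell^2$.
\end{proof}

\subsection{Selection of the fibers}
\begin{proposition}\label{p:select}
Let $b$ be a weight with $H:=\int_\T|F|^2b(|F|)<\infty$. There is a Borel function $\rho:S^2\to[0,2]$ of average $1$ such that the field $G=\rho(\varphi)F$ satisfies
\begin{equation}\label{e:bump}
\left|\int_\T G\cdot X\right|\le Cr^3\left(\frac H{b(m)}+rm\right)
\end{equation}
for all $m\ge0$ and for all $x$, $r$, $X$ as in Lemma \ref{l:quad}.
\end{proposition}
\begin{proof}
Put $w=|F|\,b(|F|)$. By \eqref{e:coarea}, the function $y\mapsto\int_{\Gamma_y}w\,d\cH^1$ has integral $H$ over $S^2$. Hence there is a Borel set $Y\subset S^2$ of area at least $4\pi-1$ such that for all $y\in Y$ the current $T_y$ is a cycle of finite mass and
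$$
\int_{\Gamma_y}w\,d\cH^1\le H .
$$
We take $\rho=4\pi\chi_Y/|Y|$.

Split $B_{2r}(x)$ into the set $D_1$ where $|F|\le m$ and the set $D_2$ where $|F|>m$. Let $\ell_i(y)=\cH^1(\Gamma_y\cap D_i)$. We apply Lemma \ref{l:quad}, using the linear bound if $\ell_1\ge\ell_2$ and the quadratic bound otherwise. For $y\in Y$ this gives
$$
|T_y(X)|\le Cr\,\ell_1(y)+C\ell_2(y)^2\le Cr\,\ell_1(y)+CH\int_{\Gamma_y\cap D_2}\frac{d\cH^1}w ,
$$
where the second step is the Cauchy--Schwarz inequality. We integrate over $Y$, and we use \eqref{e:super} and \eqref{e:coarea}:
$$
\left|\int_\T G\cdot X\right|\le Cr\int_{D_1}|F|+CH\int_{D_2}\frac1{b(|F|)} .
$$
This implies \eqref{e:bump}.
\end{proof}

\subsection{Proof of the gauge theorem}
\begin{proof}[Proof of Theorem \ref{t:gauge}]
Let $b\equiv1$ for the first statement, and let $b$ be the given weight for the second. Take $\rho$ and $G$ from Proposition \ref{p:select}, and $a$ from Lemma \ref{l:fibers}. We have $|G|\le2|F|$, and $G=F-d(\varphi^*a)$ is divergence free. Each component $G_{jk}$ is odd in $x_j$, so $G$ has zero average. If $N$ is the Green function of $-\Delta$ on $\T$, then the field
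$$
A'(x)=\int_\T\nabla N(x-z)\times G(z)\,dz
$$
satisfies $\operatorname{curl}A'=G$ and $\|A'\|_{L^2}\le C\|F\|_{L^2}$. Thus $\varphi^*a+A'$ is a potential.

With a dyadic partition of unity we write $\nabla N=\sum_{k\ge1}K_k$. Here $K_1$ is smooth on $\T$, and for $k\ge2$ the kernel $K_k$ is smooth and supported in $B_{2^{-k}}(0)$, with $|K_k|\le C4^k$ and $|\nabla K_k|\le C8^k$. Let $A'=\sum_kA^{(k)}$ be the corresponding decomposition. By Young's inequality,
\begin{equation}\label{e:L2}
\|A^{(1)}\|_{L^\infty}\le C\|F\|_{L^2},\qquad\|A^{(k)}\|_{L^2}\le C2^{-k}\|F\|_{L^2}.
\end{equation}
Let $k\ge2$ and let $v$ be a unit vector. Then $v\cdot A^{(k)}(x)$ is the integral of $G$ against the field $z\mapsto v\times K_k(x-z)$. By \eqref{e:bump} with $r=2^{-k}$,
\begin{equation}\label{e:Linf}
\|A^{(k)}\|_{L^\infty}\le C\left(\frac H{b(m)}+2^{-k}m\right)\qquad\text{for all }m\ge0 .
\end{equation}

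If $b$ satisfies \eqref{e:dini}, we choose $m=2^{k/2}$. Since $b$ is monotone, \eqref{e:dini} implies $\sum_k1/b(2^{k/2})<\infty$. Hence $A'$ is bounded.

If $b\equiv1$, we choose $m=0$. Let $\kappa$ be as in \eqref{e:exp}, with a large enough constant. For every $j\ge1$, the estimates \eqref{e:L2} and \eqref{e:Linf} give
$$
\Bigl\|\sum_{k\le j}A^{(k)}\Bigr\|_{L^\infty}\le\kappa j,\qquad\Bigl\|\sum_{k>j}A^{(k)}\Bigr\|_{L^2}\le\kappa2^{-j}.
$$
By Chebyshev's inequality the set $\{|A'|>\kappa(j+1)\}$ has measure at most $4^{-j}$. Therefore
$$
\int_Q\exp(|A'|/\kappa)\le e^2+\sum_{j\ge1}e^{j+2}4^{-j},
$$
and the series converges because $e<4$.
\end{proof}

\section{Maps with no lift of finite energy}\label{s:tubes}
\subsection{A thin torus}
All our examples are built from the following smooth maps.

\begin{proposition}\label{p:tube}
Let $b$ be a weight for which \eqref{e:dini} fails, let $p\in S^2$, and let $0<R\le\varepsilon\le\frac1{4\pi}$. There is a smooth map $\varphi:\R^3\to S^2$, equal to $p$ outside $B_{3R/2}$, such that
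\begin{equation}\label{e:small}
\int_{\R^3}|d\varphi|^2+|F|^2b(|F|)\le C\varepsilon,
\end{equation}
and such that every lift $U$ of $\varphi$ over $B_{2R}$ satisfies
\begin{equation}\label{e:large}
\int_{B_{2R}}|dU\wedge dU|^2\ge\frac{c\,\varepsilon}{R^2}.
\end{equation}
If $b\equiv1$, every such lift also satisfies
\begin{equation}\label{e:largelog}
\int_{\{|dU\wedge dU|\ge1/R\}}\Phi(|dU\wedge dU|)\ge c\,\varepsilon^3 .
\end{equation}
\end{proposition}

\begin{proof}
Rotations of $S^2$ are induced by isometries of $S^3$, so we may take $p=(0,0,-1)$. Let $(\sigma,\theta,x_3)$ be cylindrical coordinates, and let $r$ be the distance from the circle $\{\sigma=R,\ x_3=0\}$. On the solid torus $\{r\le R/2\}$ we have $R/2\le\sigma\le3R/2$. The unit vectors $e_r=\nabla r$ and $e_\theta=\sigma\nabla\theta$ are orthogonal, and the level set of $r$ has area $4\pi^2Rr$.

Since \eqref{e:dini} fails, there is $\delta\in(0,R/2)$ such that
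$$
L:=\int_\delta^{R/2}\frac{dr}{r\,b(1/r)}=\frac1{\varepsilon R}.
$$
We call $\{\delta\le r\le R/2\}$ the \emph{shell} and $\{r<\delta\}$ the \emph{core}. Outside these sets we put $\varphi=p$.

\smallskip
\emph{The shell.} Choose a smooth function $f$ on $[\delta,R/2]$, equal to $0$ near $\delta$ and to $\pi$ near $R/2$, with
$$
0\le f'(r)\le\frac{2\pi}{L\,r\,b(1/r)}.
$$
This is possible because the right side is continuous and has integral $2\pi$. On the shell we put
$$
\varphi=(\sin f(r)\cos\theta,\ \sin f(r)\sin\theta,\ \cos f(r)).
$$
Then $|d\varphi|^2\le(f')^2+4/R^2$, whose integral over the shell is at most $CR/L+CR\le C\varepsilon$. Moreover $F=\sin f\,df\wedge d\theta$, so
$$
|F|\le\frac{2f'}R\le\frac{4\pi\varepsilon}{r\,b(1/r)}\le\frac1r .
$$
Thus $b(|F|)\le b(1/r)$, and the integral of $|F|^2b(|F|)$ over the shell is at most $CR\varepsilon^2L=C\varepsilon$.

\smallskip
\emph{The core.} Fix once and for all $g_0\in C_c^\infty((0,1))$ with $g_0'=1$ on $[1/4,1/2]$. Define $\lambda>0$ by $\lambda^2R\delta^2=\varepsilon$, and let $g(r)=\lambda\delta\,g_0(r/\delta)$. On the core we put
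$$
\varphi=(\sin g(r),\ 0,\ \cos g(r)).
$$
Here $F=0$, and the Dirichlet integral is at most $C\lambda^2R\delta^2=C\varepsilon$. The map $\varphi$ is constant near $r=0$, near $r=\delta$ and near $r=R/2$. So it is smooth, and \eqref{e:small} holds.

\smallskip
\emph{The lifts.} Let $A_0$ be equal to $-2\,d\theta$ on the core, to $-(1+\cos f)\,d\theta$ on the shell, and to $0$ elsewhere. This is a smooth $1$-form with $dA_0=F$. If $U$ is a lift over $B_{2R}$, its potential is therefore $A=A_0+d\chi$ with $\chi\in W^{1,2}(B_{2R})$.

We call \emph{parallels} the circles on which $\sigma$ and $x_3$ are constant. The function $\chi$ is absolutely continuous on almost every parallel. So on almost every parallel of the core $A$ has circulation $-4\pi$, and the average of $|A(e_\theta)|$ is at least $2/\sigma\ge1/R$. On the set $W=\{\delta/4\le r\le\delta/2\}$ we have $d\varphi(e_\theta)=0$ and $|d\varphi(e_r)|=\lambda$. There, by \eqref{e:norms}, the function $J=|dU\wedge dU|$ is at least $\lambda|A(e_\theta)|/4$. Hence the average of $J$ over almost every parallel of $W$ is at least
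$$
\mu:=\frac\lambda{4R}.
$$
Since $|W|=cR\delta^2$, Jensen's inequality gives $\int_WJ^2\ge\mu^2|W|=c\varepsilon/R^2$. This is \eqref{e:large}.

\smallskip
\emph{The case $b\equiv1$.} On the same parallels, the average of $J\chi_{\{J\ge\mu/2\}}$ is at least $\mu/2$. The function $\Phi(t)/t$ is increasing, so
$$
\int_{W\cap\{J\ge\mu/2\}}\Phi(J)\ge\Phi(\mu/2)\,|W|=\frac{c\,\varepsilon}{R^2\log^2(e+\mu/2)}.
$$
Now $\delta=\frac R2e^{-L}$, so $\mu\le R^{-5/2}e^L$. Since $L\ge1/R$, it follows that $\log(e+\mu/2)\le CL=C/(\varepsilon R)$. Finally $\lambda\ge1/\delta\ge8$, so $\mu/2\ge1/R$. This proves \eqref{e:largelog}.
\end{proof}

\begin{rmk}
Letting $R\to0$, we see that even for smooth maps of small energy the least energy of a lift is not bounded by any function of $E(\varphi)$ which is bounded near zero.
\end{rmk}

\subsection{Examples with one singular point}\label{ss:sum}
\begin{proof}[Proof of the first statement of Theorem \ref{t:no}, of Theorem \ref{t:log} (2), and of the ``only if'' part of Theorem \ref{t:dini}]
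Fix disjoint closed balls $D_n\subset Q$ which converge to the center of $Q$. Let $\varepsilon\le\frac1{4\pi}$ and $\varepsilon_n=2^{-n}\varepsilon$. At the center of $D_n$ we place the map of Proposition \ref{p:tube} with parameters $\varepsilon_n$ and $R_n\le\varepsilon_n$, where $2R_n$ is less than the radius of $D_n$. Outside the balls we put $\varphi=p$. By \eqref{e:small}, the map $\varphi-p$ is the sum of a series which converges in $W^{1,2}$, and
$$
\int_Q|d\varphi|^2+|F|^2b(|F|)\le C\varepsilon .
$$
The map $\varphi$ is smooth outside the center of $Q$. By \eqref{e:large} each lift has energy at least $\sum_nc\,\varepsilon_n/R_n^2=\infty$. With $b\equiv1$ this proves the first statement of Theorem \ref{t:no}. With any weight for which \eqref{e:dini} fails, it proves the ``only if'' part of Theorem \ref{t:dini}.

For Theorem \ref{t:log} (2) we take $b\equiv1$, and we choose $R_n$ so small that $\Psi(t)\ge\varepsilon_n^{-3}\Phi(t)$ for all $t\ge1/R_n$. By \eqref{e:largelog}, each ball $D_n$ contributes at least $c$ to $\int\Psi(|dU\wedge dU|)$.
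\end{proof}

\subsection{Genericity}
\begin{proof}[Proof of the second statement of Theorem \ref{t:no}]
For a ball $D\Subset Q$ with rational center and radius, and for $M\in\mathbb N$, let $\mathcal K_{D,M}$ be the set of maps of $\cE$ having a lift $U$ over $D$ with $E(U;D)\le M$. By Baire's theorem it is enough to show that $\mathcal K_{D,M}$ is closed and has empty interior.

Suppose that $\varphi_j\in\mathcal K_{D,M}$ converge to $\varphi$. Along a subsequence their lifts converge weakly in $W^{1,2}(D)$, and almost everywhere, to a lift $U$ of $\varphi$. Their $2\times2$ minors converge to those of $U$ as distributions, hence weakly in $L^2$. So $E(U;D)\le M$, and the set is closed.

Now let $\varphi\in\cE$. We first make it constant on a small ball, by the opening construction of Brezis and Li \cite{BL}. Fix a smooth map $\Lambda:\R^3\to\R^3$ with $|\Lambda(x)|\le|x|$, which vanishes on $B_1$ and is the identity outside $B_2$. Let $B_{3s}(x_0)\subset D$, and for $z\in B_s(x_0)$ put
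$$
\Lambda_z(x)=z+s\Lambda\Bigl(\frac{x-z}s\Bigr).
$$
The maps $\Lambda_z$ are uniformly Lipschitz. For every Borel function $u\ge0$, the change of variable $x\mapsto x-z$ and Fubini's theorem give
$$
\frac1{|B_s|}\int_{B_s(x_0)}\int_{B_{2s}(z)}u(\Lambda_z(x))\,dx\,dz\le8\int_{B_{3s}(x_0)}u .
$$
We first apply this inequality to $u=|\varphi_j-\varphi|^2+|d\varphi_j-d\varphi|^2$, where the $\varphi_j$ are mollifications of $\varphi$. It shows that for almost every $z$ the map $\varphi\circ\Lambda_z$ belongs to $W^{1,2}$ and obeys the chain rule. We then apply it to $u=|d\varphi|^2+|F|^2$, and we find such a $z$ with
$$
E(\varphi\circ\Lambda_z;B_{2s}(z))\le CE(\varphi;B_{3s}(x_0)).
$$
The map $\varphi\circ\Lambda_z$ agrees with $\varphi$ outside $B_{2s}(z)$, so it tends to $\varphi$ in $\cE$ as $s\to0$. On $B_s(z)$ it is equal to a constant $p$.

We now insert at $z$ the map of Proposition \ref{p:tube}, with $b\equiv1$, with $\varepsilon$ small, and with $R\le\varepsilon$ such that $2R<s$ and $c\varepsilon/R^2>M$. This moves the map by at most $C\sqrt\varepsilon$ in $\cE$. The result does not belong to $\mathcal K_{D,M}$, which therefore has empty interior.
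\end{proof}

\section{The case of other fibrations}\label{s:other}
The counterexample depends on the Hopf fibration only through the existence of a sphere which cannot be lifted. In this section manifolds are isometrically embedded in Euclidean spaces, and the constants may depend on the data.

\begin{proposition}\label{p:other}
Let $\pi:P\to N$ be a Riemannian submersion between closed connected manifolds. Suppose that some smooth map $\beta:S^2\to N$ has no continuous lift to $P$. Then there is a map $\psi\in W^{1,2}(Q,N)$ with $E(\psi)<\infty$, smooth outside one point, such that $E(U)=\infty$ for every $U\in W^{1,2}(Q,P)$ with $\pi\circ U=\psi$.
\end{proposition}

This applies to $S^{2m+1}\to\mathbb{CP}^m$, and to $G\to G/H$ when $G$ is a compact connected Lie group and $\pi_2(G/H)\ne0$. In particular it applies to flag manifolds.

\begin{proof}
Let $\varphi$ and $g$ be as in the proof of Proposition \ref{p:tube}, with $b\equiv1$. Let $\gamma:\R\to N$ be a unit speed geodesic with $\gamma(0)=\beta(0,0,1)$. Put $\psi=\gamma(g(r))$ on the core and $\psi=\beta\circ\varphi$ elsewhere. This map is smooth and has energy at most $C\varepsilon$. It is enough to prove \eqref{e:large} for its lifts, since we can then argue as in Section \ref{ss:sum}.

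Let $U$ be a lift over $B_{2R}$. For almost every parallel of the core, $U$ is of class $W^{1,2}$ both on the parallel and on the flat disk $\Sigma$ which it bounds, and the first restriction is the trace of the second. The loop $U|_{\partial\Sigma}$ lies in one fiber of $\pi$. We claim that it is not contractible in that fiber.

Otherwise we could cap it with a $W^{1,2}$-disk in the fiber, and obtain a map $v\in W^{1,2}(S^2,P)$. The map $\pi\circ v$ is continuous, equal to $\psi$ on $\Sigma$, and constant on the cap. On the part of $\Sigma$ outside the core, $\varphi$ has constant boundary values and degree $\pm1$. Replacing $g$ by $tg$ with $t\in[0,1]$, we see that $\pi\circ v$ is homotopic to $\beta$, up to a reflection of $S^2$. On the other hand $v$ is a $W^{1,2}$-limit of smooth maps $v_j:S^2\to P$ by \cite{SU}, and $\pi\circ v_j$ is homotopic to $\pi\circ v$ for large $j$ by \cite{BN}. The homotopy lifting property then gives a lift of $\beta$, a contradiction.

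By compactness, noncontractible loops in the fibers have length at least $c$. So the average of $|dU(e_\theta)|$ on almost every parallel of the core is at least $c/R$. On $W$ the vector $dU(e_\theta)$ is vertical, and the horizontal part of $dU(e_r)$ has length $\lambda$. Hence $|dU\wedge dU|\ge\lambda|dU(e_\theta)|$ on $W$, and \eqref{e:large} follows as before.
\end{proof}

\section{Some questions}\label{s:questions}
\subsection{Minimizers}
The tori of Proposition \ref{p:tube} can be removed with a gain of energy, so our examples say nothing about minimizers. By Theorem \ref{t:dini}, slightly more than logarithmic higher integrability of the curvature would answer the following question positively.

\begin{question}
Does every minimizer of the Faddeev energy with prescribed Hopf invariant have, locally, a lift of finite Skyrme energy?
\end{question}

\subsection{Fibrations in which all spheres lift}
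Proposition \ref{p:other} does not apply to the quaternionic Hopf fibration $S^7\to S^4$, nor to the nontrivial circle bundles over a $2$-torus.

\begin{openprob}
Suppose that every continuous map $S^2\to N$ lifts to $P$. Does every map of finite energy from $Q$ to $N$ have a lift of finite energy?
\end{openprob}

\end{document}
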